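\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{Moment Identifiability of Heterogeneous \\ Multi-Reference Alignment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $k$ signals of length $n$, and of their mixture weights, from noisy copies that have been shifted cyclically at random. Such data follow a homoscedastic Gaussian mixture, whose moments up to order three parametrize a secant variety of a projected Veronese variety. We prove that these moments determine a general mixture up to finitely many choices exactly when there are at least as many moments as parameters. For $k\geq 5$ the condition reads $n\geq 6k-5$. This settles a conjecture of Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein. When the moments outnumber the parameters, we show that the signals are unique up to shifts and relabeling, and that finiteness persists if the noise level is unknown. The proof degenerates the signals to pairs of spikes whose distances fill the middle third of the cycle.
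\end{abstract}

\section{Introduction}

Multi-reference alignment is the problem of estimating a signal from noisy observations, each of which has been shifted by an unknown amount. It is a standard simplified model for cryo-electron microscopy. When the noise is strong, the shifts cannot be estimated and one works with moments. The lowest order of moments that determines the signal then governs the number of observations needed \cite{BBK,PWBRS}.

In microscopy a sample often contains several different structures. The corresponding \emph{heterogeneous} model has $k$ signals $x_1,\dots,x_k\in\RR^n$ and positive weights $w_1,\dots,w_k$ with sum one. If $\tau_g$ denotes the cyclic shift by $g\in\ZZ_n=\ZZ/n\ZZ$, an observation has the distribution
\begin{equation}\label{eq:model}
\sum_{j=1}^k\frac{w_j}{n}\sum_{g\in\ZZ_n}\mathcal{N}(\tau_gx_j,\sigma^2I).
\end{equation}
This is a homoscedastic Gaussian mixture whose $kn$ means form $k$ orbits.

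Our question is: how many signals can be identified from the moments of \eqref{eq:model} up to order three? There are $k(n+1)-1$ parameters, while the number of distinct moments is
\begin{equation}\label{eq:U}
U_n=n+2+\left\lfloor\frac n2\right\rfloor+\left\lceil\frac{(n-1)(n-2)}{6}\right\rceil .
\end{equation}
We call the difference
\begin{equation}\label{eq:excess}
e=e_{n,k}=U_n+1-k(n+1)
\end{equation}
the \emph{excess}. The model is \emph{algebraically identifiable} if only finitely many parameters share the moments of a general one. It is \emph{rationally identifiable} if these parameters differ only by shifting and relabeling the signals. In \cite{BBK} the two notions appear as generic list recovery and generic unique recovery. Both require $e\geq0$.

\begin{example}\label{ex:main}
Let $n=7$ and $k=2$. Two signals $x,x'$ and one weight $w$ give $15$ parameters. Once the noise is removed, the moments are
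\begin{align*}
m_1&=\tfrac17\textstyle\sum_a\big(w\,x_a+(1-w)\,x'_a\big),\\
m_2(i)&=\tfrac17\textstyle\sum_a\big(w\,x_ax_{a+i}+(1-w)\,x'_ax'_{a+i}\big),\\
m_3(i,j)&=\tfrac17\textstyle\sum_a\big(w\,x_ax_{a+i}x_{a+j}+(1-w)\,x'_ax'_{a+i}x'_{a+j}\big).
\end{align*}
Among them $1+4+12=17$ are distinct, so $e=2$. The excess equals $2$ whenever $n=6k-5$. For $100$ signals of length $595$, for instance, there are $59601$ moments and $59599$ parameters. A proof of identifiability in these cases has to make use of almost every moment.
\end{example}

Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein \cite{BBK} conjectured that the necessary condition $e\geq0$ is also sufficient for algebraic identifiability. They checked this by computer for $k\leq15$, up to the critical length. The count $k\approx n/6$ also appears in the work of Boumal, Bendory, Lederman and Singer \cite{BBLS}, whose algorithm succeeds in experiments up to $k\approx\sqrt n$. Wein \cite{Wein} proved that random signals can be recovered from third moments for $k$ up to $\sqrt n$, apart from logarithmic factors. Perry, Weed, Bandeira, Rigollet and Singer \cite{PWBRS} reach a number of signals proportional to $n$, but use moments of order five. We know of no earlier proof that order three suffices for $k$ proportional to $n$.

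Agostini, Am\'endola and Ranestad \cite{AAR} study a similar question for unconstrained homoscedastic mixtures. They use cumulants to separate the Gaussian noise from the means, an idea we use for unknown noise in Section \ref{sec:noise}. Identifiability at order three then becomes a question about secants of the cubic Veronese variety, which they answer with the Alexander--Hirschowitz theorem \cite{AH} and with tangent spaces at sparse points. For the model \eqref{eq:model} the same reduction leads to cubics that are invariant under shifts. The Alexander--Hirschowitz theorem does not apply to these, so we prove the statement that replaces it.

Our main result, Theorem \ref{thm:main}, proves the conjecture for all $n$ and $k$, and gives rational identifiability whenever $e>0$. Theorem \ref{thm:noise} treats unknown noise. No computer calculation is used.

Section \ref{sec:moments} expresses the moments in terms of invariant cubics. Section \ref{sec:secants} gives criteria for identifiability and sets up a degeneration to sparse signals. In Section \ref{sec:ident} we carry it out for odd lengths, for even lengths and for a few boundary cases, and deduce the theorems. We close with some open questions.

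\section{Moments and Cumulants}\label{sec:moments}

We index coordinates by $\ZZ_n$ and write $\delta_a$ for the standard basis vectors, so that $\tau_g\delta_a=\delta_{a+g}$. An observation from \eqref{eq:model} is a sum $Y=B+Z$ of independent variables, where $B$ takes the values $\tau_gx_j$ and $Z$ is a centered Gaussian with covariance $\Sigma=\sigma^2I$. As in \cite{AAR}, the cumulant generating functions satisfy
\begin{equation}\label{eq:cumulants}
K_Y(u)=K_B(u)+\tfrac12u^t\Sigma u .
\end{equation}
Moments and cumulants up to a given order determine each other. Hence, for known $\Sigma$, we may replace the moments of $Y$ by those of $B$. We assume that $\Sigma$ is known until Section \ref{sec:noise}.

Let $\cP$ be the space of shift-invariant polynomials of degree at most three on $\CC^n$, and let $\gamma(x)\in\cP^*$ be the evaluation at $x$. The expectation of a polynomial in $B$ does not change when the polynomial is averaged over all shifts. The moments of $B$ up to order three are therefore the same data as the functional
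\begin{equation}\label{eq:M}
M(w,x)=w_1\gamma(x_1)+\dots+w_k\gamma(x_k)\in\cP^* .
\end{equation}

We write the elements of $\cP$ as
\begin{equation}\label{eq:F}
F(x)=f_0+f_1\sum_ax_a+\frac12\sum_{a,b}Q(a-b)x_ax_b+\frac16\sum_{a,b,c}f(a,b,c)x_ax_bx_c ,
\end{equation}
where $Q$ is even, and $f$ is symmetric and invariant under simultaneous translation of its arguments. Put $D(a)=f(0,0,a)$. A \emph{triangle} is a three-element subset of $\ZZ_n$, taken up to translation. Its three \emph{sides} are the differences of its elements, taken up to sign.

The free coefficients of $F$ are $f_0$, $f_1$, the $\lfloor n/2\rfloor+1$ values of $Q$, the $n$ values of $D$, and the values of $f$ on triangles. The only triangle with a nontrivial stabilizer is $\{0,n/3,2n/3\}$, so there are $\lceil(n-1)(n-2)/6\rceil$ triangles. Thus $\dim\cP=U_n+1$.

In the Fourier coordinates $\xi_a=\sum_b x_b\exp(2\pi i\,ab/n)$, the space $\cP$ is spanned by the monomials of degree at most three whose indices sum to zero. This gives the classical inversion of the bispectrum, see for instance \cite{BBMZS}.

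\begin{lemma}\label{lem:bispectrum}
If all Fourier coordinates of $x\in\CC^n$ are nonzero and $\gamma(x')=\gamma(x)$, then $x'$ is a shift of $x$.
\end{lemma}
\begin{proof}
The ratios $\rho_a=\xi'_a/\xi_a$ satisfy $\rho_0=1$ and $\rho_a\rho_b\rho_{-a-b}=1$. So $\rho$ is a character of $\ZZ_n$, and multiplication by a character is a shift.
\end{proof}

From now on $k\geq2$. The sign of the excess is as follows.

\begin{lemma}\label{lem:excess}
We have $e>0$ if and only if $n\geq6k-5$ or $(n,k)\in\{(6,2),(12,3)\}$. We have $e=0$ if and only if $k=2$ and $n\leq5$, or $(n,k)=(18,4)$.
\end{lemma}
\begin{proof}
Write $n=6t+s$ with $0\leq s\leq5$. Then \eqref{eq:U} gives $U_n+1=(t+1)(n+1)+R$, where $R=3-t$ if $s=0$, and $R=(s-1)t+s+1$ otherwise. In the second case $0<R\leq n+1$, with equality only for $t=0$. Both claims follow from $e=(t+1-k)(n+1)+R$.
\end{proof}

\section{Cyclic Secants}\label{sec:secants}

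The image of $\gamma$ is a linear projection of the cubic Veronese variety, and $M$ parametrizes the cone over its $k$-th secant variety. We regard $M$ as a map on $\CC^k\times(\CC^n)^k$. Dropping the condition $\sum w_j=1$ does not affect identifiability, because $M$ is linear in $w$ and $\sum w_j$ is the value of $M(w,x)$ on the constant polynomial $1$.

A polynomial is \emph{singular} at a point if it vanishes there together with its gradient. For $x=(x_1,\dots,x_k)$ let
\[
\cS(x)=\{F\in\cP \mid F\text{ is singular at }x_1,\dots,x_k\}.
\]
This space is cut out by $k(n+1)$ linear equations, so $\dim\cS(x)\geq e$.

The first part of the next proposition is Terracini's lemma. The second is a form of the weak defectivity criterion of Chiantini and Ciliberto \cite{CC}, which is also behind the Hessian tests in \cite{BBK,COV}. We include a proof.

\begin{proposition}\label{prop:criteria}
Suppose that $\dim\cS(x)=e$ for some $x\in(\CC^n)^k$.
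\begin{enumerate}[i)]
\item The model is algebraically identifiable.
\item If moreover some $F\in\cS(x)$ has a nondegenerate Hessian at $x_1$, then the model is rationally identifiable.
\end{enumerate}
\end{proposition}
\begin{proof}
i) When all $w_j$ are nonzero, the image of the differential of $M$ is spanned by the $k(n+1)$ vectors $\gamma(x_j)$ and $\partial_a\gamma(x_j)$. Its annihilator is $\cS(x)$. Hence these vectors are independent, and $M$ is generically finite.

ii) The spaces $\cS(x)$ form a vector bundle over the Zariski open set where their dimension is $e$. The hypothesis on the Hessian therefore holds for general $x$, and by symmetry it holds with $x_1$ replaced by any $x_j$. Let $\Omega$ be a dense Zariski open set of pairs $(w,x)$ that have all these properties, and whose weights and Fourier coordinates are nonzero.

The closure $X$ of the image of $M$ has dimension $k(n+1)$. A general point of $X$ is smooth, and its whole fiber lies in $\Omega$, since the complement of $\Omega$ has smaller dimension. Let $(w,x)$ and $(w',x')$ be two points of such a fiber. At both of them $M$ is a local biholomorphism onto $X$. We may thus regard $(w',x')$ as a holomorphic function of $(w,x)$ on a small neighborhood, with $M(w',x')=M(w,x)$. Comparing tangent spaces gives $\cS(x')=\cS(x)$.

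Fix $x$ and vary $w$. Then $x'_i$ remains a critical point of every member of the fixed space $\cS(x)$. One of these members has a nondegenerate Hessian there, so $x'_i$ does not move. Thus $x'$ is a function of $x$ alone. Varying $w$ also shows that the $\gamma(x_j)$ lie in the span of the $\gamma(x'_i)$. Both sets span spaces of dimension $k$, so they span the same space $W$, and
\[
\gamma(x'_i)=\sum_j a_{ij}(x)\gamma(x_j)
\]
with holomorphic coefficients. Differentiation with respect to $x_j$ shows that each $a_{ij}\,\partial_a\gamma(x_j)$ lies in the sum of $W$ and the image of $d\gamma$ at $x'_i$. This sum has dimension at most $n$ modulo $W$, whereas the $kn$ vectors $\partial_a\gamma(x_j)$ are independent modulo $W$. So for each $i$ only one $a_{ij}$ is nonzero, and evaluation on the constant $1$ shows that it equals one. After relabeling, $\gamma(x'_j)=\gamma(x_j)$ and $w'_j=w_j$ for all $j$. Now apply Lemma \ref{lem:bispectrum}.
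\end{proof}

\subsection{Degeneration to sparse signals}

Set $q=2k-2$. Let $J\subset\ZZ_n$ be a set of $q$ elements such that $J=-J$ and $m\neq-m$ for all $m\in J$. Let $J_+\subset J$ contain one element from each pair $\{m,-m\}$. For $m\in J$ put $p_m=\delta_0+\delta_m$, and choose vectors $y^m\in\CC^n$ with
\begin{equation}\label{eq:compatible}
y^{-m}=\tau_{-m}\,y^m .
\end{equation}
We consider the configuration $x(\varepsilon)$ of the $k$ signals
\[
x_1=\delta_0\qquad\text{and}\qquad p_m+\varepsilon y^m\quad(m\in J_+).
\]
By \eqref{eq:compatible} and shift invariance, every member of $\cS(x(\varepsilon))$ is singular at $p_m+\varepsilon y^m$ for all $m\in J$.

At $\varepsilon=0$ the conditions imposed by these signals become dependent. As in the differential Horace method \cite{AH}, we recover the lost conditions at first order in $\varepsilon$. Write $H^m$ for the Hessian of $F$ at $p_m$, viewed as a bilinear form:
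\begin{equation}\label{eq:hessian}
H^m(\delta_a,\delta_b)=Q(a-b)+f(0,a,b)+f(m,a,b).
\end{equation}

\begin{definition}
The \emph{limit space} $\cL$ consists of those $F\in\cP$ that are singular at $\delta_0$ and at $p_m$ for all $m\in J$, and that satisfy the following conditions.
\begin{enumerate}[(A)]
\item $H^m(y^m,\delta_l)=H^l(y^l,\delta_m)$ for all distinct $m,l\in J$.
\item The number $H^m(y^m,\delta_m)$ is the same for all $m\in J$. We denote it by $\lambda=\lambda(F)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:limit}
If $\dim\cL\leq e$, then $\dim\cS(x(\varepsilon))=e$ for all small $\varepsilon\neq0$, and $\cS(x(\varepsilon))$ tends to $\cL$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
A polynomial $F\in\cP$ is singular at $\delta_0$ if and only if
\begin{equation}\label{eq:delta}
f_1+Q(a)+\tfrac12D(a)=0\ \text{ for all }a,\qquad f_0+f_1+\tfrac12Q(0)+\tfrac16D(0)=0 .
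\end{equation}
In that case $D$ is even, and
\begin{align}
\partial_aF(p_m)&=f_1+Q(a)+Q(a-m)+\tfrac12D(a)+\tfrac12D(a-m)+f(0,m,a)\nonumber\\
&=f(0,m,a)-f_1, \label{eq:gradient}\\
F(p_m)&=2F(\delta_0)-f_0+Q(m)+D(m)=-f_0-f_1+\tfrac12D(m).\nonumber
\end{align}
Consequently
\begin{equation}\label{eq:identities}
\partial_lF(p_m)=\partial_mF(p_l),\qquad \partial_mF(p_m)-2F(p_m)=2f_0+f_1 .
\end{equation}

Let $F_\varepsilon\in\cS(x(\varepsilon))$ converge to $F$ along a sequence of nonzero $\varepsilon\to0$. Then $F$ is singular at $\delta_0$ and at every $p_m$. Since $F_\varepsilon$ is singular at $p_m+\varepsilon y^m$, Taylor's formula gives
\[
\partial_aF_\varepsilon(p_m)=-\varepsilon H^m(y^m,\delta_a)+o(\varepsilon),\qquad F_\varepsilon(p_m)=O(\varepsilon^2),
\]
where $H^m$ is the Hessian of $F$. Insert this into the identities \eqref{eq:identities} for $F_\varepsilon$ and divide by $\varepsilon$. The first identity yields (A). The second yields (B), since its right-hand side does not involve $m$. So $F\in\cL$.

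By compactness of Grassmannians, it follows that $\dim\cS(x(\varepsilon))\leq\dim\cL$ for small $\varepsilon\neq0$. The reverse inequality holds because $\dim\cS(x(\varepsilon))\geq e$. Every limit point of these spaces is then a subspace of $\cL$ of full dimension.
\end{proof}

For rational identifiability we need a member of $\cL$ with a nondegenerate Hessian. We use
\begin{equation}\label{eq:Fstar}
F^*(x)=\frac{s^3}{3}-\frac{3s^2}{2}+2s-1+\sum_a\left(\frac{x_a^2}{2}-\frac{x_a^3}{3}\right),\qquad s=\sum_ax_a .
\end{equation}
Its coefficient $f_1$ equals $2$.

\begin{lemma}\label{lem:Fstar}
The polynomial $F^*$ is singular at $\delta_0$ and at every $p_m$. Its Hessian at $\delta_0$ has determinant $n-3$ and trace $-2$. Its Hessian at $p_m$ satisfies
\begin{equation}\label{eq:Hstar}
H^m(y,\delta_m)=\sum_ay_a-y_m,\qquad H^m(y,\delta_l)=\sum_ay_a+y_l\quad(l\neq0,m).
\end{equation}
In particular, $F^*\in\cL$ if $\sum_ay^m_a$ does not depend on $m$, and $y^m_m=0$ and $y^m_l=y^l_m$ for all $m,l\in J$.
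\end{lemma}
\begin{proof}
We have $\partial_aF^*=(s-1)(s-2)+x_a(1-x_a)$, which vanishes at $\delta_0$ and $p_m$. The values there are $-\frac16+\frac16$ and $-\frac13+\frac13$. The Hessian matrix is $(2s-3)\mathbf{1}\mathbf{1}^t+\operatorname{diag}(1-2x_a)$, where $\mathbf{1}$ is the all-ones vector. This gives the remaining claims.
\end{proof}

The polynomials with $f_1=0$ have a simple form.

\begin{lemma}\label{lem:reduced}
Let $F\in\cP$ be singular at $\delta_0$ and at $p_m$ for all $m\in J$, and suppose that $f_1=0$. Then $f_0=Q(0)=0$ and $D=-2Q$. Moreover $Q$ vanishes on $J$, and $f(a,b,c)=0$ whenever $a-b\in J$. For $m,l\in J$ and $y\in\CC^n$,
\begin{align}
H^m(y,\delta_m)&=-\sum_ay_a\,Q(a-m), \label{eq:Hmm}\\
H^m(y,\delta_l)&=\sum_ay_a\big(Q(a-l)+f(m,l,a)\big). \label{eq:Hml}
\end{align}
\end{lemma}
\begin{proof}
The second identity in \eqref{eq:identities} gives $f_0=0$. Then \eqref{eq:delta} gives $D=-2Q$ and $Q(0)=0$. By \eqref{eq:gradient} we have $f(0,m,a)=0$ for all $m\in J$ and all $a$. In particular $D(m)=Q(m)=0$. The last two formulas follow from \eqref{eq:hessian}.
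\end{proof}

\section{Moment Identifiability}\label{sec:ident}

We now choose $J$ and the vectors $y^m$. In terms of $q=2k-2$, the inequality $n\geq6k-5$ says that $n>3q$. We place $J$ in the middle third of the cycle, which is the classical example of a sum-free set. Elements of $J$ are identified with integers between $0$ and $n$, so that $-m$ is identified with $n-m$.

For $0<i<j<n$ write $T(i,j)=f(0,i,j)$. We call the following coefficients of $F$ \emph{active}:
\begin{itemize}
\item $f_0$, $f_1$, $Q(0)$ and all values of $D$;
\item $Q(m)$ for $m\in J_+$, and $Q(d)$ for $1\leq d\leq q$;
\item the values of $f$ on triangles with a side in $J$, and $T(i,j)$ for $0<i<j\leq q$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $n>3q$. Suppose that $J$ contains none of $\pm1,\dots,\pm q$, and that no sum of two elements of $J$ lies in $J$. If the conditions $f_1=\lambda=0$ and the vanishing of all inactive coefficients force $F\in\cL$ to be zero, then $\dim\cL\leq e$.
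\end{lemma}
\begin{proof}
No triangle has three sides in $J$. In particular, triangles with a side in $J$ have trivial stabilizer. A triangle with a marked side in $J$ has a unique representative $\{0,m,a\}$ with $m\in J_+$ and marked side $\{0,m\}$, so there are $(k-1)(n-2)$ of these. A triangle with two sides in $J$ has a unique representative $\{0,m,l\}$ with $m,l\in J$. Hence $(k-1)(n-2)-\binom q2$ triangles have a side in $J$.

The $\binom q2$ triangles $\{0,i,j\}$ with $0<i<j\leq q$ have no side in $J$. They are pairwise distinct, because the arc from $j$ to $n$ is the only one of their three arcs that is longer than $q$. The number of active coefficients is therefore
\[
3+n+(k-1)+q+(k-1)(n-2)=k(n+1)+2 .
\]
This leaves $e-2$ inactive coefficients. Together with $f_1$ and $\lambda$ they define an injective linear map $\cL\to\CC^e$.
\end{proof}

\subsection{Signals of odd length}

Let $n>3q$ be odd, and put $h=(n-q-1)/2$, so that $h\geq q$. We take
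\[
J=\{h+1,\dots,h+q\},\qquad y^m=m\,\delta_h+(n-m)\,\delta_{m+h}.
\]
Then $J=-J$ and \eqref{eq:compatible} holds. A sum of two elements of $J$ is congruent to an integer of absolute value less than $q$, so $J$ satisfies the hypotheses of Lemma \ref{lem:count}.

\begin{proposition}\label{prop:odd}
With these choices, $\dim\cL\leq e$ and $F^*\in\cL$.
\end{proposition}
\begin{proof}
The entries of $y^m$ sum to $n$. Its support avoids $J$, since $h+q<n-q\leq m+h<n$. So $F^*\in\cL$ by Lemma \ref{lem:Fstar}.

Let $F\in\cL$ have $f_1=\lambda=0$ and no nonzero inactive coefficient. In view of Lemma \ref{lem:reduced}, we have to show that $Q(d)=0$ for $1\leq d\leq q$ and that $T(i,j)=0$ for $0<i<j\leq q$. By \eqref{eq:Hmm}, condition (B) reads
\[
m\,Q(m-h)+(n-m)\,Q(h)=0\qquad(m\in J).
\]
If $h>q$, then $Q(h)$ is inactive. If $h=q$, the equation for $m=2q$ is $nQ(h)=0$. In both cases $Q(h)=0$, and hence $Q(1)=\dots=Q(q)=0$. So $Q$ and $D$ vanish identically.

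Now let $m=h+i$ and $l=h+j$ with $0<i<j\leq q$. By \eqref{eq:Hml}, condition (A) reads
\[
m\,f(m,l,h)+(n-m)\,f(m,l,m+h)=l\,f(m,l,h)+(n-l)\,f(m,l,l+h).
\]
The last term is zero, because $l+h-m=h+j-i$ lies in $J$. We obtain
\begin{equation}\label{eq:odd}
(j-i)\,T(i,j)=(n-m)\,T(j-i,h).
\end{equation}
If $h>q$, then $T(j-i,h)$ is inactive: its triangle has no side in $J$, and its longest arc has length $n-h<n-q$. If $h=q$, then \eqref{eq:odd} with $j=q$ gives
\[
(q-i)\,T(i,q)=(n-m)\,T(q-i,q)\qquad(0<i<q).
\]
Here $n-m>q$. Choosing $i$ so that $|T(q-i,q)|$ is largest, we see that all $T(i,q)$ vanish. In both cases the right-hand side of \eqref{eq:odd} is zero, so $F=0$. We conclude by Lemma \ref{lem:count}.
\end{proof}

\begin{example}[$n=7$, $k=2$]
In Example \ref{ex:main} we have $J=\{3,4\}$, and the two signals are $\delta_0$ and $\delta_0+\delta_3+\varepsilon(3\delta_2+4\delta_5)$. For $F\in\cL$ with $f_1=0$, Lemma \ref{lem:reduced} leaves only the three unknowns $Q(1)$, $Q(2)$ and $T(1,2)$. If also $\lambda=0$, then (B) says that $3Q(1)+4Q(2)=7Q(2)=0$, and (A) says that $7\,T(1,2)=4\,T(1,2)$. So $\cL$ has dimension $2$, as required.
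\end{example}

\subsection{Signals of even length}

Let $n\geq3q$ be even. We allow $n=3q$ because this covers three of the boundary cases. Put $\mu=n/2$ and $r=(n-q)/2$, so that $r\geq q$ and $n-r=r+q$. We take
\[
J=\{r,\dots,r+q\}\setminus\{\mu\}.
\]
Fix a vector $u$ supported on $\{r+1,\dots,r+q\}$ with $u_\mu\neq0$, and define
\begin{equation}\label{eq:evendesign}
u^r=u,\qquad u^m=m\,\delta_r\quad(m\in J,\ m\neq r),\qquad y^m=u^m+\tau_m\,u^{-m}.
\end{equation}
Then \eqref{eq:compatible} holds. We say that $u$ is \emph{balanced} if $u_b=b$ for all $b\in J\setminus\{r\}$ and $\sum_bu_b=r$. This determines $u$, and makes $u_\mu$ negative.

\begin{lemma}\label{lem:balanced}
If $u$ is balanced, then $F^*\in\cL$.
\end{lemma}
\begin{proof}
The entries of $u^m$ sum to $m$, so those of $y^m$ sum to $n$. For $m,l\in J$ we have $y^m_l=u^m_l+u^{-m}_{l-m}$. The matrix $(u^m_l)_{m,l\in J}$ is symmetric with zero diagonal. Since $|l-m|\leq q\leq r$, the second summand vanishes unless $n=3q$ and $\{m,l\}=\{q,2q\}$. In that case $y^q_{2q}=u^q_{2q}+u^{2q}_q=y^{2q}_q$. So Lemma \ref{lem:Fstar} applies.
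\end{proof}

\begin{proposition}\label{prop:even}
Let $u$ be any vector as above.
\begin{enumerate}[i)]
\item If $n>3q$, then $\dim\cL\leq e$.
\item If $n=3q$, then the only $F\in\cL$ with $f_1=\lambda=0$ is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F$ be as in Lemma \ref{lem:reduced}. Since $Q$ vanishes on $J$, formula \eqref{eq:Hmm} gives
\begin{equation}\label{eq:evenB}
-H^m(y^m,\delta_m)=
\begin{cases}
m\,Q(m-r) & \text{if } m\neq r,\,r+q,\\
(r+q)\,Q(q)+u_\mu Q(\mu) & \text{if } m=r+q,\\
\sum_bu_b\,Q(b-r) & \text{if } m=r .
\end{cases}
\end{equation}
If $Q$ vanishes identically, then \eqref{eq:Hml} gives
\begin{equation}\label{eq:evenA}
H^m(y^m,\delta_l)=\sum_bu^m_b\,f(m,l,b)+
\begin{cases}
u_\mu\,f(m,l,m+\mu) & \text{if } m=r+q,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Indeed, the other terms coming from $\tau_mu^{-m}$ involve $f(m,l,m+b)$ with $b\in J$.

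i) Here $r>q$, and a sum of two elements of $J$ is congruent to an integer of absolute value at most $q$. So $J$ satisfies the hypotheses of Lemma \ref{lem:count}. Let $F\in\cL$ have $f_1=\lambda=0$ and no nonzero inactive coefficient. Then $Q(\mu)=0$. Also $f$ vanishes on every triangle with a side $\mu$, since such a triangle either has a side in $J$ or gives an inactive coefficient.

The first two lines of \eqref{eq:evenB} give $Q(d)=0$ for $1\leq d\leq q$ with $d\neq q/2$. The third line then gives $u_\mu Q(q/2)=0$. So $Q$ and $D$ vanish identically, and only the first sum in \eqref{eq:evenA} remains. For distinct $m,l\in J\setminus\{r\}$, condition (A) for the pairs $\{m,l\}$ and $\{r,l\}$ reads
\begin{equation}\label{eq:eventwo}
(m-l)\,f(r,m,l)=0,\qquad \sum_bu_b\,f(r,l,b)=0 .
\end{equation}
By the first equation, the second reduces to $u_\mu f(r,l,\mu)=0$. Thus $T(i,j)=0$ for all $0<i<j\leq q$, and $F=0$. We conclude by Lemma \ref{lem:count}.

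ii) Now $r=q$ lies in $J$, so $Q(q)=0$. As before, \eqref{eq:evenB} gives $Q(d)=0$ for $1\leq d<q$, and its second line gives $Q(\mu)=0$. So $Q$ and $D$ vanish identically. The equations \eqref{eq:eventwo} still hold for $m,l\in J\setminus\{q,2q\}$, and $f(q,l,2q)=0$ for every $l$. Hence $T(i,j)=0$ for $0<i<j<q$.

Consider a triangle with no side in $J$. The lengths of its three arcs sum to $3q$, and each is less than $q$, equal to $\mu$, or greater than $2q$. If an arc is longer than $2q$, the triangle is one of those just treated. Otherwise its arcs are $j,\mu,\mu-j$ in cyclic order, with $q/2<j<q$. It is then represented by $\{l,2q,2q+\mu\}$, where $l=2q-j$ lies in $J$. By \eqref{eq:evenA}, condition (A) for the pair $\{2q,l\}$ reads $u_\mu f(2q,l,2q+\mu)=0$. So $F=0$.
\end{proof}

\subsection{The boundary cases}

By Lemma \ref{lem:excess}, the cases with $e\geq0$ that remain are $(n,k)=(6,2)$, $(12,3)$, $(18,4)$, where $n=3q$, and those with $k=2$ and $n\leq5$.

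\begin{proposition}\label{prop:boundary}
For $(n,k)=(6,2)$ and $(12,3)$, the balanced vector $u$ gives $\dim\cL\leq e$. For $(n,k)=(18,4)$, the vector $u=\delta_9$ gives $\cL=0$.
\end{proposition}
\begin{proof}
For $(6,2)$ we have $e=2$, and the claim is Proposition \ref{prop:even} ii).

In the other two cases we use instances of (A) that have not been needed so far. For $1\leq j<q/2$ let $l=2q-j$, and put
\[
E_j(F)=H^{2q}(y^{2q},\delta_l)-H^l(y^l,\delta_{2q}).
\]
Here $y^{2q}=2q\,\delta_q+\tau_{2q}u$ and $y^l=l\,\delta_q+(q+j)\,\delta_{l+q}$. Let $F$ be as in Lemma \ref{lem:reduced}. Because $q$ and $\mu+j$ lie in $J$, all the values of $f$ that occur when we apply \eqref{eq:Hml} are zero. What remains is
\begin{equation}\label{eq:spare}
E_j(F)=(q-j)\,Q(q-j)+\sum_bu_b\,Q(b+j).
\end{equation}

Let $(n,k)=(12,3)$. Then $e=1$, $J=\{4,5,7,8\}$ and $u=5\delta_5-16\delta_6+7\delta_7+8\delta_8$. Suppose that $F\in\cL$ has $f_1=0$. By \eqref{eq:evenB} we have $\lambda=-7Q(3)=16Q(6)$, and by \eqref{eq:spare}
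\[
0=E_1(F)=11Q(3)+5Q(6)=\left(\tfrac5{16}-\tfrac{11}7\right)\lambda .
\]
So $\lambda=0$, and $F=0$ by Proposition \ref{prop:even} ii). Hence $\dim\cL\leq1$.

Let $(n,k)=(18,4)$, so that $q=6$. Write $F\in\cL$ as $F'+tF^*$ with $t=f_1/2$. Then $F'$ is as in Lemma \ref{lem:reduced}, and we let $Q$ denote its quadratic coefficient. For $j=1,2$, the formulas \eqref{eq:Hstar} and \eqref{eq:evenB} with $m=12-j$ give
\[
\lambda(F)=18t-(12-j)\,Q(6-j).
\]
Also $E_j(F^*)=13-18=-5$ by \eqref{eq:Hstar}, and $E_j(F')=(6-j)\,Q(6-j)$ by \eqref{eq:spare}. So $E_j(F)=0$ becomes
\[
\frac{6-j}{12-j}\,\big(18t-\lambda(F)\big)=5t\qquad(j=1,2).
\]
These two equations force $t=\lambda(F)=0$, and then $F=0$ by Proposition \ref{prop:even} ii).
\end{proof}

\begin{proposition}\label{prop:two}
If $k=2$ and $n\leq5$, then $\cS(x)=0$ for some $x$.
\end{proposition}
\begin{proof}
Use Fourier coordinates $(\xi_0,\xi')$, where $\xi'=(\xi_a)_{a\neq0}$. Every $F\in\cP$ has the form
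\[
F=g(\xi_0)+(1-\xi_0)A(\xi')+\xi_0B(\xi')+C(\xi'),
\]
where $\deg g\leq3$, the forms $A$ and $B$ are combinations of the monomials $\xi_a\xi_{-a}$, and $C$ is a cubic form. Suppose that $F$ is singular at $(0,\xi')$ and $(1,\eta')$, with $\xi',\eta'$ general. Then the gradient of $A+C$ vanishes at $\xi'$, and that of $B+C$ vanishes at $\eta'$. The operators $\theta_a=\xi_a\partial_a-\xi_{-a}\partial_{-a}$ annihilate $A$ and $B$, so each $\theta_aC$ vanishes at both points.

For $n\leq2$ we have $C=0$. Otherwise the monomials of $C$ come in pairs $\xi^S,\xi^{-S}$, which are exchanged by negating the indices and have opposite eigenvalues under each $\theta_a$. For $n=3$ and $n=4$ there is one pair, given by $\xi_1^3$ and by $\xi_1^2\xi_2$, and its eigenvalue under $\theta_1$ is nonzero. For $n=5$ there are two pairs, given by $\xi_1^2\xi_3$ and $\xi_1\xi_2^2$. Their eigenvalues under $(\theta_1,\theta_2)$ are the independent vectors $(2,-1)$ and $(1,2)$.

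In every case the coefficients of each pair satisfy $c_S\xi^S=c_{-S}\xi^{-S}$ at both points. The ratio $\xi^S/\xi^{-S}$ takes different values at these points, so $C=0$. Then $A=B=0$. Finally $g$ has double roots at $0$ and $1$, so $g=0$.
\end{proof}

\subsection{The classification}

We can now determine identifiability for all $n$ and $k$. Table \ref{tab:threshold} lists some cases near the threshold.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|l|}
\hline
$n$ & $k$ & parameters & $U_n$ & $e$ & identifiability\\ \hline
5 & 2 & 11 & 11 & 0 & algebraic\\ \hline
6 & 2 & 13 & 15 & 2 & rational\\ \hline
11 & 3 & 35 & 33 & $-2$ & none\\ \hline
12 & 3 & 38 & 39 & 1 & rational\\ \hline
17 & 4 & 71 & 67 & $-4$ & none\\ \hline
18 & 4 & 75 & 75 & 0 & algebraic\\ \hline
19 & 4 & 79 & 81 & 2 & rational\\ \hline
24 & 5 & 124 & 123 & $-1$ & none\\ \hline
25 & 5 & 129 & 131 & 2 & rational\\ \hline
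\end{tabular}
\caption{The conclusions of Theorem \ref{thm:main} for some small values of $n$ and $k$.}
\label{tab:threshold}
\end{table}

\begin{theorem}\label{thm:main}
Consider the model \eqref{eq:model} with $k\geq2$ and known $\sigma$, and its moments up to order three.
\begin{enumerate}[i)]
\item The model is algebraically identifiable if and only if $U_n\geq k(n+1)-1$. Explicitly, this holds for all $n$ when $k=2$, for $n\geq12$ when $k=3$, for $n\geq18$ when $k=4$, and for $n\geq6k-5$ when $k\geq5$.
\item If $U_n>k(n+1)-1$, and in particular if $n\geq6k-5$, then the model is rationally identifiable.
\end{enumerate}
\end{theorem}
\begin{proof}
If $e<0$, the source of $M$ has larger dimension than its target, so the general fiber is infinite. The cases with $e\geq0$ are listed in Lemma \ref{lem:excess}.

Suppose that $e>0$. By Propositions \ref{prop:odd}, \ref{prop:even} and \ref{prop:boundary} and Lemma \ref{lem:balanced}, there is a degeneration with $\dim\cL\leq e$ and $F^*\in\cL$. By Lemma \ref{lem:limit}, for small $\varepsilon\neq0$ the space $\cS(x(\varepsilon))$ has dimension $e$ and contains a polynomial close to $F^*$. As $n\geq6$, this polynomial has a nondegenerate Hessian at $x_1=\delta_0$, by Lemma \ref{lem:Fstar}. Proposition \ref{prop:criteria} gives rational identifiability.

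If $e=0$, then $\cS(x)=0$ for some $x$, by Proposition \ref{prop:two} or by Proposition \ref{prop:boundary} and Lemma \ref{lem:limit}. Proposition \ref{prop:criteria} gives algebraic identifiability.
\end{proof}

\begin{remark}
The exceptional parameters lie in a proper algebraic subset, so the conclusions hold for almost all real signals and positive weights. For fixed signals and fixed accuracy, the results of \cite{BBK} say that the number of observations needed grows like $\sigma^{2d}$ as $\sigma\to\infty$, where $d$ is the lowest order of moments that determines the parameters. There are only $\lfloor n/2\rfloor+2$ moments of order at most two. Theorem \ref{thm:main} therefore gives the rate $\sigma^6$ for up to $(n+5)/6$ general signals.
\end{remark}

\subsection{Unknown noise}\label{sec:noise}

By \eqref{eq:cumulants}, an unknown covariance affects only the second cumulant. We consider two versions of the model with unknown noise.

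\begin{theorem}\label{thm:noise}
Let $k\geq2$, and consider moments up to order three.
\begin{enumerate}[i)]
\item If $\Sigma=\sigma^2I$ with $\sigma^2$ unknown, then the signals, the weights and $\sigma^2$ are algebraically identifiable if and only if $e>0$.
\item If $\Sigma$ is an unknown circulant covariance matrix, then the general fiber of the moment map has dimension at least $k-2$. So for $k\geq3$ there is no identifiability, whatever the length $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) There is one more parameter than before, so $e>0$ is necessary. Assume that $e>0$, and let $\Delta$ be the Laplacian. For $F\in\cP$ we have
\[
\mathbb{E}\,F(Y)=\sum_jw_j\Big(F+\frac{\sigma^2}{2}\Delta F\Big)(x_j).
\]
At $\sigma^2=0$, the image of the differential is spanned by that of $M$ and by the functional $F\mapsto\sum_jw_j\Delta F(x_j)$. It suffices to find $x$ with $\dim\cS(x)=e$, and nonzero weights, such that this functional is not zero on $\cS(x)$. Take $x=x(\varepsilon)$ and $F\in\cS(x)$ close to $F^*$, as in the proof of Theorem \ref{thm:main}. By Lemma \ref{lem:Fstar}, the number $\Delta F(x_1)$ is close to $-2$. So general weights will do.

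ii) The mean of $Y$ is a constant vector $c\mathbf{1}$. Write $x_j=c\mathbf{1}+z_j$, and let $s_j$ be the sum of the entries of $z_j$, so that $\sum w_js_j=0$. The third cumulant of $Y$ is the average over all shifts of $\sum w_jz_j^{\otimes3}$. Replace $(w_j,z_j)$ by $(t_j^{-3}w_j,t_jz_j)$, where
\[
\sum_jt_j^{-3}w_j=1,\qquad\sum_jt_j^{-2}w_js_j=0 .
\]
For general parameters these equations define a manifold of dimension $k-2$ near $t=(1,\dots,1)$. Along it the first and third cumulants are constant. The second cumulant of $B$ changes by a small symmetric circulant matrix, which can be absorbed in $\Sigma$.
\end{proof}

The rescaling in part ii) is the same one that produces defective homoscedastic moment varieties in \cite{AAR}.

\section{Conclusion}

We have shown that counting parameters decides algebraic identifiability at order three in heterogeneous multi-reference alignment, with no exceptional cases. One spare moment is enough for uniqueness. For $e=0$, that is, for $(n,k)=(18,4)$ and for $k=2$ with $n\leq5$, we have not determined the number of solutions.

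Our proof does not give an efficient algorithm. It remains open whether the signals can be computed from their third moments in polynomial time when $k$ is much larger than $\sqrt n$, as discussed in \cite{BBLS,Wein}. Theorem \ref{thm:main} shows that, up to $k\approx n/6$, a failure to do so cannot be attributed to the moments admitting several solutions for general signals.

Finally, the identities \eqref{eq:identities} use only the group law, while the choice of the sum-free set $J$ uses the order on the cycle. It would be interesting to find similar degenerations for other groups, and in particular for the action of $SO(3)$ that underlies heterogeneous cryo-electron microscopy.

\end{document}
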